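\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.03in]{geometry}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\renewcommand{\labelenumi}{$(\alph{enumi})$}

\title{Optimal Ranking Problems for the Cascade Model\\ with Position-Dependent Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the complexity of ranking in the cascade model with position-dependent multipliers, which Kempe and Mahdian left open in 2008.
We are given $n$ items with values $v_i$ and continuation probabilities $c_i$, and $K$ slots with multipliers $\lambda_1\ge\dots\ge\lambda_K$.
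The task is to find an injection $\sigma:[K]\to[n]$ that maximizes $\sum_{k}\lambda_kv_{\sigma(k)}\prod_{l<k}c_{\sigma(l)}$.
The same task arises in product ranking with a random attention span and in stochastic matching with random patience.

We prove that the problem is strongly NP-hard and has no FPTAS unless P=NP, and we give an efficient polynomial-time approximation scheme for it.
We also give an exact $\O(n^3K^2)$ time algorithm for log-concave multipliers, that is, for attention spans with increasing failure rate.
The algorithm applies to log-convex multipliers as well if $K=n$.
It is obtained by extending the exchange argument of Kawase, Makino, and Seimi for compositions of linear functions.
\end{abstract}

\section{Introduction}
In this paper, we study the time complexity of the {\em cascade ranking problem}.
An instance has $n$ items and $K~(\le n)$ slots.
Item $i\in[n]=\{1,\dots,n\}$ has a {\em value} $v_i\ge0$ and a {\em continuation probability} $c_i\in[0,1]$, and the slots have {\em multipliers} $1\ge\lambda_1\ge\dots\ge\lambda_K>0$.
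All these numbers are rational.
A {\em ranking} is an injection $\sigma:[K]\to[n]$, and we look for a ranking that maximizes
\[
\val(\sigma)=\sum_{k=1}^K\lambda_k\,v_{\sigma(k)}\prod_{l<k}c_{\sigma(l)}.
\]
For example, let $(v_1,c_1)=(6,1)$, $(v_2,c_2)=(9,\frac12)$, and $(v_3,c_3)=(15,0)$.
For the multipliers $(1,\frac23,\frac13)$, the ranking $(1,3,2)$ is optimal and has value $16$.
For the multipliers $(1,\frac12,\frac14)$, the same ranking has value $13.5$, and it is better to start with item $3$.

Put $\lambda_k=0$ for $k>K$, and let $\rho_k=\lambda_{k+1}/\lambda_k$ for $k\in[K]$.
With $f_i(x)=c_ix+v_i$ and $g_k(x)=\rho_kx$, we have
\begin{equation}\label{eq:comp}
\val(\sigma)=\lambda_1\cdot f_{\sigma(1)}\circ g_1\circ f_{\sigma(2)}\circ g_2\circ\dots\circ f_{\sigma(K)}\circ g_K(0).
\end{equation}
Without the functions $g_k$, this is a composition ordering problem in the sense of Kawase, Makino, and Seimi~\cite{kms}.
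The difficulty is that the $g_k$ stay in place while the $f_i$ are permuted.
We call the multipliers {\em log-concave} if $\rho_1\ge\dots\ge\rho_{K-1}$, and {\em log-convex} if $\rho_1\le\dots\le\rho_{K-1}$.
The problem has been studied in two lines of research, which we now review.

\subsection*{Sponsored search auctions}
A search engine shows $K$ advertisements, which a user reads from the top.
If she reads advertisement $i$, she clicks on it with probability $q_i$, and a click is worth $b_i$ to the advertiser. Thus $v_i=q_ib_i$.
She then goes on with probability $c_i$.
This {\em cascade model} originates in the click experiments of Craswell {\it et al.}~\cite{craswell}.
Aggarwal {\it et al.}~\cite{aggarwal} and Kempe and Mahdian~\cite{km} showed that an allocation of maximum welfare is found by sorting the advertisements by $v_i/(1-c_i)$ and applying dynamic programming.

In this basic model the slots have no effect of their own, whereas in the classical separable model ($c_i=1$) they are the only source of lost attention.
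Kempe and Mahdian therefore introduced the {\em cascade model with position-dependent multipliers}, which contains both.
Its winner determination problem is exactly the cascade ranking problem.
They gave an approximation algorithm with ratio essentially $1/4$ and a quasi-polynomial-time approximation scheme, and they left the complexity of the problem open.
Farina and Gatti~\cite{fg} later gave an algorithm that is exponential only in $K$, as well as truthful approximate mechanisms.

\subsection*{Product ranking and matching with random patience}
A retailer displays products in a list.
A customer who inspects product $i$ buys it with probability $p_i$, pays $r_i$, and leaves.
She inspects at most $X$ products, where the {\em attention span} $X$ is an independent random variable with a known distribution.
The expected revenue equals $\val(\sigma)$ for $v_i=p_ir_i$, $c_i=1-p_i$, and $\lambda_k=\Pr[X\ge k]$.
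Here $1-\rho_k$ is the failure rate of $X$ for $k<K$, so an increasing failure rate gives log-concave multipliers.
Uniform, binomial, and Poisson attention spans are examples.
Log-convex examples are $\lambda_k=k^{-\alpha}$, $\lambda_k=1/\log_2(k+1)$, and mixtures of geometric attention spans.

Chen, Li, and Yang~\cite{cly} obtained a $1/e$-approximation for increasing failure rates.
Brubach {\it et al.}~\cite{brubach} met the same problem in online stochastic matching, where an arriving vertex probes its edges until one succeeds or its random patience runs out.
They solved the case of a constant failure rate and gave a $1/2$-approximation for arbitrary distributions.
These two guarantees hold even against relaxations of the problem, while we compare with the best ranking.
To our knowledge, no NP-hardness proof, no polynomial-time approximation scheme, and no exact polynomial-time algorithm for increasing failure rates was known.

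\subsection*{Main results obtained in this paper}
Our first result is an exact algorithm for monotone failure rates.
Its running time counts arithmetic operations on numbers of polynomial length.

\begin{theorem}\label{thm:exact}
An optimal ranking can be computed in $\O(n^3K^2)$ time if
{\rm (i)} the multipliers are log-concave, or
{\rm (ii)} the multipliers are log-convex and $K=n$.
\end{theorem}

In particular, the VCG auction runs in polynomial time in these cases.
The proof starts from the key idea of Kawase, Makino, and Seimi~\cite{kms}.
Two linear functions commute up to a constant, whose sign can be read from their fixed points.
Moreover, a block of consecutive functions is again a linear function, so that a few rearrangements of three or four blocks constrain an optimal ordering even when sorting fails.
In \eqref{eq:comp}, a block turns into a different function when it is moved, but we can bound the change.
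This yields an exchange lemma for two items at any distance (Lemma~\ref{lem:distant}).
The lemma is similar in spirit to the local--global property studied by Bansal {\it et al.}~\cite{bansal} for scheduling with nonlinear costs.
We use it to split an optimal ranking at an extreme item, as Lawler~\cite{lawler} did for total tardiness.

We next show that some condition on the multipliers is needed. This answers the question of Kempe and Mahdian.

\begin{theorem}\label{thm:hard}
The cascade ranking problem is strongly NP-hard, even if $K=n$.
It has no fully polynomial-time approximation scheme (FPTAS) unless P=NP.
\end{theorem}

Finally, we complement Theorem~\ref{thm:hard} with an efficient polynomial-time approximation scheme (EPTAS).

\begin{theorem}\label{thm:eptas}
For arbitrary multipliers and any $\varepsilon\in(0,1/2]$, a ranking whose value is at least $1-\varepsilon$ times the optimum can be computed in $2^{\O(\varepsilon^{-1}\log^2\varepsilon^{-1})}\cdot L^{\O(1)}$ time, where $L$ is the input length.
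\end{theorem}

Table~\ref{table} compares these theorems, shown in bold, with the earlier results.
We do not know whether the assumption $K=n$ can be removed from Theorem~\ref{thm:exact}\,(ii).

\begin{table}[ht]
\caption{Earlier and new results for the cascade ranking problem.}\label{table}
\centering
\def\arraystretch{1.2}
\begin{tabular}{lcc}
\hline
Multipliers&Result&References\\\hline
constant or geometric&exact, polynomial time&\cite{aggarwal,km,brubach}\\
log-concave&ratio $1/e$&\cite{cly}\\
arbitrary&ratio $1/4-\varepsilon$; quasi-polynomial scheme&\cite{km}\\
arbitrary&ratio $1/2$&\cite{brubach}\\
log-concave&\textbf{exact,} $\boldsymbol{\O(n^3K^2)}$&\textbf{[Theorem \ref{thm:exact}]}\\
log-convex, $K=n$&\textbf{exact,} $\boldsymbol{\O(n^5)}$&\textbf{[Theorem \ref{thm:exact}]}\\
arbitrary&\textbf{strongly NP-hard}&\textbf{[Theorem \ref{thm:hard}]}\\
arbitrary&\textbf{EPTAS}&\textbf{[Theorem \ref{thm:eptas}]}\\
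\hline
\end{tabular}
\end{table}

\subsection*{The organization of the paper}
Section~\ref{sec:prop} collects basic facts on blocks and fixed points.
Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}, and Theorem~\ref{thm:eptas} in Section~\ref{sec:eptas}.
Section~\ref{sec:neg} contains the reduction for Theorem~\ref{thm:hard}.

\section{Properties of Rankings}\label{sec:prop}
In this section, we describe how a block of items acts as a linear function, and how the comparison of two items depends on the slot.

A {\em sequence} always consists of distinct items.
For a sequence $Y=(y_1,\dots,y_m)$ and an integer $a\ge1$, define
\[
V_a(Y)=\sum_{t=1}^m\lambda_{a+t-1}\,v_{y_t}\prod_{s<t}c_{y_s}
\quad\text{and}\quad
C(Y)=\prod_{t=1}^mc_{y_t}.
\]
For a concatenation $YZ$, we have
\begin{equation}\label{eq:concat}
V_a(YZ)=V_a(Y)+C(Y)\,V_{a+|Y|}(Z).
\end{equation}
Thus a block $Y$ that starts in slot $a$ acts as a linear function with intercept $V_a(Y)$.
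Its slope $C(Y)$ depends neither on $a$ nor on the order within $Y$.

We identify a ranking with a sequence of length $K$, so that $\val(\sigma)=V_1(\sigma)$, and we write $\OPT$ for the optimal value.
Any sequence can be truncated or padded to a ranking without decreasing $V_1$.
Hence $\OPT$ is also the maximum of $V_1$ over all sequences, and we call a sequence {\em optimal} if it attains this maximum.

\begin{lemma}\label{lem:block}
Suppose that all $c_i$ are positive.
If $XYZ$ is an optimal sequence and $Y'$ is a rearrangement of $Y$, then $V_{|X|+1}(Y)\ge V_{|X|+1}(Y')$.
\end{lemma}
\begin{proof}
By \eqref{eq:concat}, $V_1(XYZ)-V_1(XY'Z)=C(X)\bigl(V_{|X|+1}(Y)-V_{|X|+1}(Y')\bigr)$.
\end{proof}

\begin{definition}
For an item $i$ with $c_i<1$ and for $\rho\in[0,1]$, let
\[
\gamma_i(\rho)=\frac{v_i}{1-\rho c_i}
\]
be the fixed point of $x\mapsto f_i(\rho x)$.
An instance is {\em generic} if $v_i>0$ and $0<c_i<1$ for all $i\in[n]$, and $\gamma_1(\rho_k),\dots,\gamma_n(\rho_k)$ are distinct for each $k\in[K]$.
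\end{definition}

If items $i$ and $j$ occupy slots $k$ and $k+1$, their better order is decided by $\gamma_i(\rho_k)$ and $\gamma_j(\rho_k)$.
The outcome depends on $\rho_k$, but only in one direction.

\begin{lemma}\label{lem:cross}
In a generic instance, if $c_i\ge c_j$, then $\gamma_i(\rho)/\gamma_j(\rho)$ is nondecreasing in $\rho\in[0,1]$.
\end{lemma}
\begin{proof}
Its derivative is $(v_i/v_j)(c_i-c_j)/(1-\rho c_i)^2$.
\end{proof}

The next lemma is a routine perturbation argument, which we give in the Appendix.

\begin{lemma}\label{lem:generic}
In $\O(n^3K^2)$ time, the values and continuation probabilities of any instance can be changed so that the new instance is generic and each of its optimal rankings is optimal for the original instance.
\end{lemma}

\section{Ranking Problem with Monotone Failure Rates}\label{sec:exact}
In this section, we prove Theorem~\ref{thm:exact}.
We assume that $n\ge2$ and, by Lemma~\ref{lem:generic}, that the instance is generic.
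The following conventions allow us to treat the two cases together.
\begin{itemize}
\item In case (i), number the items so that $c_1\ge\dots\ge c_n$, and let $r_k=\rho_k$ for $k\in[K]$. Since $\rho_K=0$, we have $r_1\ge\dots\ge r_K$.
\item In case (ii), number the items so that $c_1\le\dots\le c_n$, let $r_k=\rho_k$ for $k<K$, and let $r_K=\rho_{K-1}$. Then $r_1\le\dots\le r_K$.
\end{itemize}
We write $i\succ_kj$ if $\gamma_i(r_k)>\gamma_j(r_k)$.
For each slot $k$, this is a strict total order on the items.
In both cases, Lemma~\ref{lem:cross} shows that, for items $i<j$ and slots $k\le l$,
\begin{equation}\label{eq:single}
i\succ_lj\ \Longrightarrow\ i\succ_kj,
\qquad\text{or equivalently,}\qquad
j\succ_ki\ \Longrightarrow\ j\succ_li.
\end{equation}

The main lemma of this section says that the slot of an item determines which items of larger number precede it.

\begin{lemma}\label{lem:split}
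Let $\sigma$ be an optimal ranking, let $i=\sigma(k)$, and let $j>i$ be any item.
Then $j\in\{\sigma(1),\dots,\sigma(k-1)\}$ if and only if $j\succ_ki$.
\end{lemma}

We first derive the algorithm from Lemma~\ref{lem:split}, and prove the lemma afterwards.

\subsection{Algorithm}
A {\em placement} is a pair $(i,k)\in[n]\times[K]$ of an item and a slot. Define
\[
L(i,k)=\{j>i: j\succ_ki\}\quad\text{and}\quad R(i,k)=\{j>i: i\succ_kj\}.
\]
We add two dummy placements $(0,0)$ and $(0,K+1)$, with $R(0,0)=L(0,K+1)=[n]$.
A {\em window} is a pair $(p,q)$ of placements $p=(i,a)$ and $q=(i',b)$ with $a<b$.
Its {\em width} is $b-a-1$, and its set of available items is
\[
S(p,q)=R(p)\cap L(q).
\]
The window is {\em open} if $b=K+1$, and {\em closed} otherwise.

\begin{lemma}\label{lem:nest}
Let $(p,q)$ be a window as above, and let $u=(m,s)$ with $m\in S(p,q)$ and $a<s<b$.
Then $S(p,u)$ and $S(u,q)$ are disjoint subsets of $S(p,q)\setminus\{m\}$.
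\end{lemma}
\begin{proof}
The sets $L(u)$ and $R(u)$ are disjoint and do not contain $m$.
It remains to show that $L(u)\subseteq L(q)$ and $R(u)\subseteq R(p)$.
Each inclusion is trivial if its right-hand side belongs to a dummy placement.
Otherwise, let $j\in L(u)$. Then $j>m>i'$, and \eqref{eq:single} gives $j\succ_bm\succ_bi'$. Hence $j\in L(q)$.
Similarly, $j\in R(u)$ satisfies $j>m>i$ and $i\succ_am\succ_aj$, and hence $j\in R(p)$.
\end{proof}

The algorithm processes the windows in order of increasing width.
For each window $(p,q)$, with slots $a<b$, it defines a sequence $F(p,q)$ or leaves it undefined, by the first rule that applies.
\begin{enumerate}
\item If the window is closed and $|S(p,q)|$ differs from its width, then $F(p,q)$ is undefined.
\item If the width is $0$, then $F(p,q)$ is the empty sequence.
\item Otherwise, consider all $u=(m,s)$ with $a<s<b$, where $m=\min S(p,q)$ for a closed window and $m$ ranges over $S(p,q)$ for an open window.
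If $F(p,u)$ and $F(u,q)$ are both defined, the concatenation $F(p,u)\,m\,F(u,q)$ is a candidate.
Let $F(p,q)$ be a candidate with maximum $V_{a+1}$. It is undefined if there is no candidate.
\end{enumerate}
The output is $F((0,0),(0,K+1))$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:nest} and induction, a defined $F(p,q)$ consists of distinct items of $S(p,q)$, and its length is the width of the window.
For a closed window, it therefore contains all of $S(p,q)$, by rule $(a)$.

Fix an optimal ranking $\sigma$.
Call a window $(p,q)$ with $p=(i,a)$ and $q=(i',b)$ {\em consistent} if each of $p$ and $q$ is a dummy or is used by $\sigma$, and every item of $Y=(\sigma(a+1),\dots,\sigma(b-1))$ is larger than both $i$ and $i'$.
By Lemma~\ref{lem:split}, all items of $Y$ then lie in $S(p,q)$.
If the window is closed, the converse holds as well.
Indeed, by the same lemma, an item of $L(q)$ occupies a slot smaller than $b$, and an item of $R(p)$ occupies none of the slots $1,\dots,a$.

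We claim that, for every consistent window, $F(p,q)$ is defined and $V_{a+1}(F(p,q))\ge V_{a+1}(Y)$.
We have just seen that rule $(a)$ does not apply, so the claim holds for width $0$.
For a positive width, let $m=\sigma(s)$ be the smallest item of $Y$, write $Y=Y'\,m\,Y''$, and put $u=(m,s)$.
Rule $(c)$ considers this $u$, and the windows $(p,u)$ and $(u,q)$ are consistent.
By induction, $F'=F(p,u)$ and $F''=F(u,q)$ are defined, $V_{a+1}(F')\ge V_{a+1}(Y')$, and $V_{s+1}(F'')\ge V_{s+1}(Y'')$.
Since $(p,u)$ is closed, $F'$ and $Y'$ consist of the same items, and so $C(F')=C(Y')$.
Now \eqref{eq:concat} gives
\[
V_{a+1}(F'\,m\,F'')=V_{a+1}(F')+C(F')\bigl(\lambda_sv_m+c_mV_{s+1}(F'')\bigr)\ge V_{a+1}(Y),
\]
which proves the claim.
The window $((0,0),(0,K+1))$ is consistent, and hence the output is an optimal ranking.

For each window we store $V_{a+1}(F(p,q))$, $C(F(p,q))$, and the chosen $u$. A candidate is then evaluated in constant time.
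There are $\O(n^2K^2)$ closed windows, and each needs $\O(n)$ time to compute $S(p,q)$ and to examine at most $K$ candidates.
There are $\O(nK)$ open windows, each with at most $nK$ candidates.
The total time is $\O(n^3K^2)$.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:split}}
We begin with the exchange lemma, which holds for arbitrary multipliers.
It shows that, if $i$ precedes $j$ in an optimal sequence, then this order is the better one for some pair of adjacent slots between them.

\begin{lemma}\label{lem:distant}
In a generic instance, suppose that an optimal sequence has item $i$ in position $a$ and item $j$ in position $b$, where $a<b\le K+1$.
Let $\rho^+$ and $\rho^-$ be the maximum and the minimum of $\rho_a,\dots,\rho_{b-1}$.
Then the following statements hold.
\begin{enumerate}
\item If $c_i\ge c_j$, then $\gamma_i(\rho^+)>\gamma_j(\rho^+)$.
\item If $c_i\le c_j$, then $\gamma_i(\rho^-)>\gamma_j(\rho^-)$.
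\end{enumerate}
\end{lemma}
\begin{proof}
Put $D=c_iv_j-c_jv_i$ and
\[
\Delta(\rho)=v_i-v_j+\rho D=(1-\rho c_i)(1-\rho c_j)\bigl(\gamma_i(\rho)-\gamma_j(\rho)\bigr).
\]
As the instance is generic, it suffices to prove $\Delta(\rho^+)\ge0$ for $(a)$ and $\Delta(\rho^-)\ge0$ for $(b)$.
For $h\in\{i,j\}$, we have $(1-\rho c_h)D+c_h\Delta(\rho)=D+c_h(v_i-v_j)=(c_i-c_j)v_h$, that is,
\begin{equation}\label{eq:id}
(c_i-c_j)\,\gamma_h(\rho)=D+\frac{c_h}{1-\rho c_h}\,\Delta(\rho).
\end{equation}

Let $Y$ be the possibly empty block between $i$ and $j$.
Write $C=C(Y)$, and $Y_t=V_{a+t}(Y)$ for $t=0,1,2$.
We compare four arrangements of the positions $a,\dots,b$:
\begin{align*}
V_a(i\,Y j)&=\lambda_av_i+c_iY_1+c_iC\lambda_bv_j,&
V_a(j\,Y i)&=\lambda_av_j+c_jY_1+c_jC\lambda_bv_i,\\
V_a(Y i\,j)&=Y_0+C\lambda_{b-1}v_i+c_iC\lambda_bv_j,&
V_a(i\,j\,Y)&=\lambda_av_i+c_i\lambda_{a+1}v_j+c_ic_jY_2.
\end{align*}
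By Lemma~\ref{lem:block}, $V_a(i\,Yj)$ is the largest of them. Since $c_i>0$, we obtain
\begin{align}
\lambda_a(v_i-v_j)+(c_i-c_j)Y_1+C\lambda_bD&\ge0,\label{eq:swap}\\
Y_0-c_iY_1&\le(\lambda_a-C\lambda_{b-1})v_i,\label{eq:right}\\
Y_1-c_jY_2&\ge(\lambda_{a+1}-C\lambda_b)v_j.\label{eq:left}
\end{align}

\smallskip\noindent
$\boldsymbol{(a)}$: Let $\rho=\rho^+$ and $A=\rho\lambda_a-C\lambda_b$.
We have $\lambda_{k+1}\le\rho\lambda_k$ for $a\le k<b$.
Hence $A\ge0$, $Y_1\le\rho Y_0$, and $\lambda_b\le\rho\lambda_{b-1}$.
Multiplying \eqref{eq:right} by $\rho$, we get $(1-\rho c_i)Y_1\le Av_i$, i.e., $Y_1\le A\gamma_i(\rho)$.
We substitute this into \eqref{eq:swap}, where $c_i-c_j\ge0$, and apply \eqref{eq:id}:
\[
0\le\lambda_a(v_i-v_j)+(A+C\lambda_b)D+\frac{Ac_i}{1-\rho c_i}\Delta(\rho)
=\Bigl(\lambda_a+\frac{Ac_i}{1-\rho c_i}\Bigr)\Delta(\rho).
\]
Since $\lambda_a>0$, it follows that $\Delta(\rho)\ge0$.

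\smallskip\noindent
$\boldsymbol{(b)}$: Let $\rho=\rho^-$ and $A=\lambda_{a+1}-C\lambda_b\ge0$.
Now $Y_2\ge\rho Y_1$, and \eqref{eq:left} gives $Y_1\ge A\gamma_j(\rho)$.
We substitute this into \eqref{eq:swap}, where $c_i-c_j\le0$, and apply \eqref{eq:id}:
\[
0\le\lambda_a(v_i-v_j)+\lambda_{a+1}D+\frac{Ac_j}{1-\rho c_j}\Delta(\rho)
=\lambda_a\Delta(\rho_a)+\frac{Ac_j}{1-\rho c_j}\Delta(\rho).
\]
If $\Delta(\rho)<0$, then $\Delta(\rho_a)<0$ by Lemma~\ref{lem:cross}, because $c_j\ge c_i$ and $\rho_a\ge\rho$.
The right-hand side would then be negative. Hence $\Delta(\rho)\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
We distinguish two cases.

\smallskip\noindent\textbf{Case 1:} $j=\sigma(a)$ for some $a<k$.
Apply Lemma~\ref{lem:distant} to the positions $a<k$, with $j$ as the earlier item.
In case (i), we have $c_j\le c_i$ and $\rho^-=\rho_{k-1}$.
In case (ii), we have $c_j\ge c_i$ and $\rho^+=\rho_{k-1}$.
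Either way $j\succ_{k-1}i$, and thus $j\succ_ki$ by \eqref{eq:single}.

\smallskip\noindent\textbf{Case 2:} $j=\sigma(b)$ for some $b>k$, or $\sigma$ does not use $j$.
The latter can happen only in case (i). We then append $j$ to $\sigma$ in position $b=K+1$, which keeps the sequence optimal.
Apply Lemma~\ref{lem:distant} to the positions $k<b$.
In case (i), we have $c_i\ge c_j$ and $\rho^+=\rho_k=r_k$.
In case (ii), we have $c_i\le c_j$ and, as $b\le K$, also $\rho^-=\rho_k=r_k$.
Either way $i\succ_kj$.
\end{proof}

\section{Ranking Problem with Arbitrary Multipliers}\label{sec:eptas}
In this section, we prove Theorem~\ref{thm:eptas}.
Two ideas come from Kempe and Mahdian~\cite{km}: slots that are rarely reached can be ignored, and items may be sorted by value as long as the probability of reaching them is treated as constant.
We apply the second idea to several segments at once, and we round the slot numbers so that only polylogarithmically many remain.

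We compute a ranking of value at least $(1-\varepsilon)^7\OPT$, where $\varepsilon=1/d$ for an integer $d\ge2$. Rescaling $\varepsilon$ then gives the theorem.
Leaving trivial instances aside, we assume that $n\ge2$ and, by scaling, that $\lambda_1=\max_iv_i=1$. Then $\OPT\ge1$.

Deleting an item from a sequence does not decrease the contribution of any other item.
Hence we lose at most $\varepsilon\le\varepsilon\OPT$ by discarding all items with $v_i<\varepsilon/n$.
We round the other values down to the numbers $w_j=(1-\varepsilon)^{j-1}$, $j\in[m]$, where $m=\O(d\log(dn))$.
The optimal value $\OPT'$ of the rounded instance is at least $(1-\varepsilon)^2\OPT$.
The items of rounded value $w_j$ form {\em class} $j$, which we list in nonincreasing order of $c_i$.

Put
\[
\beta=1-\frac{\varepsilon}{m},\qquad\theta=\beta^m,\qquad T=d\lceil\log_2d\rceil,\qquad\delta=\frac{\varepsilon}{4Tm}.
\]
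Then $1-\varepsilon\le\theta\le e^{-\varepsilon}$ and $\theta^T\le\varepsilon$.
Let $A_j(s)$ be the least $A\in\{0,1,\dots,m(T+1)\}$ such that the product of the first $s$ continuation probabilities of class $j$ is at least $\beta^A$, and let $A_j(s)=\infty$ if there is none.
Call an integer {\em round} if it equals $\mu2^{\nu}$ for some integers $0\le\mu\le2/\delta$ and $\nu\ge0$.
Every integer $x\ge0$ can be rounded up, and also down, to a round integer with error at most $\delta x$.
The set $Z$ of round integers in $[0,2n]$ has size $\O(\delta^{-1}\log n)$.

We describe a sequence by $2T$ consecutive {\em segments}, where segments $2\tau-1$ and $2\tau$ make up {\em level} $\tau$.
In the next definition, $n_{t,j}$ is the number of items of class $j$ in segment $t$, and these items are scheduled right after slot $z_{t,j-1}$.

\begin{definition}
A {\em plan} consists of a set $I\subseteq[T]$ and numbers $n_{t,j}\in Z$ $(t\in[2T],\,j\in[m])$ and $z_{t,j}\in Z$ $(t\in[2T],\,0\le j\le m)$ such that
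\begin{enumerate}
\item $z_{t,j}\ge z_{t,j-1}+n_{t,j}$ for all $t$ and $j\ge1$, and $z_{t+1,0}\ge z_{t,m}$ for all $t<2T$,
\item $\sum_tn_{t,j}$ is at most the size of class $j$, and $n_{t,j}=0$ whenever $\lceil t/2\rceil\notin I$,
\item $\sum_jn_{2\tau,j}\le1$ and $\sum_jA_j(n_{1,j}+\dots+n_{2\tau-1,j})\le m(\tau+1)$ for all $\tau\in I$.
\end{enumerate}
The {\em score} of the plan is
\[
\sum_{t=1}^{2T}\sum_{j=1}^m\theta^{\lceil t/2\rceil+1}\,w_j\sum_{s=1}^{n_{t,j}}\lambda_{z_{t,j-1}+s}.
\]
\end{definition}

\begin{lemma}\label{lem:plan}
Some plan has score at least $(1-\varepsilon)^5\OPT'$.
\end{lemma}

As in the previous section, we present the algorithm before the proof of the lemma.

\subsection{Algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:eptas}]
We first turn a plan into a sequence.
Go through the pairs $(t,j)$ in lexicographic order, and for each pair append the next $n_{t,j}$ unused items of class $j$. This is possible by $(b)$.
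By $(a)$, the $s$th item appended for $(t,j)$ lands in a position at most $z_{t,j-1}+s$.
By the first condition in $(c)$, an item of level $\tau$ is preceded only by items of the segments $1,\dots,2\tau-1$.
By the second condition, the product of the continuation probabilities in these segments is at least $\beta^{m(\tau+1)}=\theta^{\tau+1}$.
Hence the value of the sequence is at least the score.
By Lemma~\ref{lem:plan}, a plan of maximum score thus gives a ranking of value at least $(1-\varepsilon)^7\OPT$.

To find such a plan, we enumerate $I$ and $(z_{t,0})_{t}$, and we process the classes $j=1,\dots,m$ by dynamic programming.
The state after class $j$ consists of $(z_{t,j})_t$ and the partial sums, over the classes $1,\dots,j$, of the at most $2T$ sums in $(c)$.
A transition chooses $(n_{t,j})_t$ and $(z_{t,j})_t$.
Together with the previous state, this determines the contribution of class $j$ to the score and to all constraints.
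The inequalities $z_{t+1,0}\ge z_{t,m}$ are checked in the final state.

The total number of states and transitions is $(|Z|mT)^{\O(T)}=(d\log n)^{\O(T)}$.
Since $(\ln n)^s\le s!\,n$ for every integer $s\ge0$, this is at most $2^{\O(T\log d)}n=2^{\O(d\log^2d)}n$.
Each transition takes time polynomial in $d$ and the input length.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:plan}}
Take an optimal sequence for the rounded instance, and let $P_k$ be the product of its first $k-1$ continuation probabilities.
We transform the sequence into a plan in four steps.

\smallskip\noindent\textbf{Step 1:}
Delete the suffix formed by the positions with $P_k\le\theta^T$.
On its own, this suffix is a sequence of value at most $\OPT'$.
Since the multipliers are nonincreasing, we lose at most $\theta^T\OPT'\le\varepsilon\OPT'$.

\smallskip\noindent\textbf{Step 2:}
Assign each remaining position $k$ to the level $\tau\in[T]$ with $\theta^\tau<P_k\le\theta^{\tau-1}$, and let $I$ be the set of nonempty levels.
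For $\tau\in I$, let segment $2\tau$ be the last position of level $\tau$, and let segment $2\tau-1$ consist of its other positions.
Let $\pi_{\tau,j}$ be the product of the continuation probabilities of the items of class $j$ in the segments $1,\dots,2\tau-1$. Then
\begin{equation}\label{eq:pi}
\prod_{j=1}^m\pi_{\tau,j}>\theta^\tau\qquad(\tau\in I).
\end{equation}
Give an item of class $j$ in a position $k$ of level $\tau$ the {\em credit} $\theta^{\tau+1}w_j\lambda_k$.
The total credit is at least $\theta^2(1-\varepsilon)\OPT'\ge(1-\varepsilon)^3\OPT'$.
Now sort each segment by class.
This leaves the numbers $\pi_{\tau,j}$ unchanged, and it does not decrease the total credit, because both $w_j$ and $\lambda_k$ are nonincreasing.
From now on, the position $k$ and the credit of an item refer to this sorted sequence.

\smallskip\noindent\textbf{Step 3:}
Among the $d$ residue classes of positions modulo $d$, delete one with the least total credit.
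Next, for each pair $(t,j)$, round the number of remaining items of class $j$ in segment $t$ down to a number $n_{t,j}\in Z$, and keep only the first $n_{t,j}$ of them. These have the largest credits in their group.
Each of the two operations retains at least a fraction $1-\varepsilon$ of the credit, so at least $(1-\varepsilon)^5\OPT'$ remains.

\smallskip\noindent\textbf{Step 4:}
Put $z_{1,0}=0$, let $z_{t,j}$ be the least round integer that is at least $z_{t,j-1}+n_{t,j}$, and put $z_{t+1,0}=z_{t,m}$.
There are $2Tm$ roundings, and $(1+\delta)^{2Tm}\le e^{\varepsilon/2}\le1+\varepsilon$.
By induction, $z_{t,j}$ is therefore at most $1+\varepsilon$ times the number of items kept for the pairs up to $(t,j)$. In particular, $z_{t,j}\in Z$.

\smallskip
Conditions $(a)$ and $(b)$ and the first condition in $(c)$ hold by construction.
Each class is listed in nonincreasing order of $c_i$, and Step 3 only deletes items.
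Hence $A_j(n_{1,j}+\dots+n_{2\tau-1,j})\le\lceil\log_\beta\pi_{\tau,j}\rceil$ for $\tau\in I$.
By \eqref{eq:pi}, the right-hand sides sum to at most $m\tau+m$. Thus we have a plan.

Finally, consider a kept item with position $k$, and let $k'$ be its rank among the kept items.
Step 3 ensures that $k'\le k-\lfloor k/d\rfloor$.
The slot $z_{t,j-1}+s$ at which the score counts this item is an integer not exceeding $(1+1/d)k'$.
It is therefore at most $k'+\lfloor k'/d\rfloor\le k$.
So each kept item contributes at least its credit to the score, which proves the lemma.\qed

\section{Negative Results}\label{sec:neg}
In this section, we prove Theorem~\ref{thm:hard}.
We start from the first problem below, which is NP-hard~\cite{gjs}, and pass through the second.
\begin{description}
\item[{\sc MaxCut}:] Given a simple graph $G=(U,E)$, compute the maximum number $\mathrm{mc}(G)$ of edges between a subset of $U$ and its complement.
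\item[{\sc BilinearOrdering}:] Given integers $v_j\ge1$ and $q_j$ for items $j\in[n]$, and integers $h_k$ for slots $k\in[n]$, compute the minimum, over all permutations $\sigma:[n]\to[n]$, of
\[
\cost(\sigma)=\sum_{k}h_kv_{\sigma(k)}+\sum_{k<l}q_{\sigma(k)}v_{\sigma(l)}.
\]
\end{description}

\subsection{Hardness of the bilinear problem}
We represent items and slots by points in the plane. (Kubo, Makino, and Sakamoto~\cite{kubo} also treat linear functions as plane vectors.)
The dominant part of the cost will be a sum of squared distances, which ties each pair of items to a pair of slots.
The remaining freedom is one swap for each pair, and the interaction between these swaps encodes the graph.

\begin{lemma}\label{lem:maxcut}
From a graph $G$, one can compute in polynomial time an instance of {\sc BilinearOrdering} and an integer $C_0$ such that all numbers are bounded in absolute value by a polynomial in the size of $G$, and $\min_\sigma\cost(\sigma)=C_0-2\,\mathrm{mc}(G)$.
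\end{lemma}
\begin{proof}
Let $U=\{1,\dots,|U|\}$ and $n=2|U|+2|E|$.
Divide the slots into consecutive runs, one for each vertex in increasing order, where the run of vertex $i$ has $\deg(i)+2$ slots.
Vertex $i$ owns the first and the last slot of its run, and each edge incident to $i$ owns one of the inner slots.
In this way, every element $e\in U\cup E$ owns exactly two slots $a_e<b_e$.

Give the elements distinct labels $t_e\in[n/2]$, and define
\[
m_e=(4nt_e,\ a_e+b_e),\qquad
(u_e,u_e^\perp)=\begin{cases}
\bigl((1,1),\,(1,-1)\bigr)&(e\in U),\\
\bigl((1,0),\,(0,-1)\bigr)&(e\in E).
\end{cases}
\]
The two slots of $e$ receive the points
\[
z_{a_e}=m_e+(b_e-a_e)u_e^\perp\quad\text{and}\quad z_{b_e}=m_e-(b_e-a_e)u_e^\perp.
\]
Note that $z_k=(\xi_k,2k)$ for some integer $\xi_k$.
For each $e$, we also create two items with the points $m_e+u_e$ and $m_e-u_e$.
Denote the point of item $j$ by $w_j=(x_j,y_j)$. Then $0<x_j\le3n^2$ and $0<y_j\le2n$.
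The instance is
\[
v_j=4M+x_j,\qquad q_j=y_j,\qquad h_k=-2M\xi_k+d_k,
\]
where $M=17n^8$, and the integers $d_k$ with $|d_k|\le3n^5$ are chosen below.

Up to a constant that is independent of $\sigma$, the terms of $\cost(\sigma)$ that contain $M$ add up to $-2M\sum_k\langle w_{\sigma(k)},z_k\rangle$. Hence
\begin{equation}\label{eq:cost}
\cost(\sigma)=\text{const}+M\sum_k\|w_{\sigma(k)}-z_k\|^2+\sum_kd_kx_{\sigma(k)}+\Phi(\sigma),
\quad\text{where}\quad
\Phi(\sigma)=\sum_{k<l}y_{\sigma(k)}x_{\sigma(l)}.
\end{equation}
We have $|\Phi(\sigma)|\le3n^5$.
At most $n/2$ of the $d_k$ will be nonzero, so the sum of the last two terms in \eqref{eq:cost} has absolute value at most $8n^8<M/2$.

Call $\sigma$ {\em proper} if, for each $e$, it puts the two items of $e$ into the two slots of $e$.
Since $u_e$ is orthogonal to $u_e^\perp$, an item of $e$ has the same squared distance to both slots of $e$, and this is at most $2(n-1)^2+2\le2n^2$.
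Its squared distance to any other slot is at least $9n^2$, because the first coordinates differ by at least $4n-(n-1)-1=3n$.
Thus the sum of squared distances is the same for all proper permutations, and it is larger by at least $1$ for all others.
By \eqref{eq:cost}, every optimal permutation is proper.

Proper permutations correspond to sign vectors $s\in\{-1,1\}^{U\cup E}$: slot $a_e$ receives the item $m_e+s_eu_e$, and slot $b_e$ receives $m_e-s_eu_e$.
Substituting these points into $\Phi$, we obtain
\[
\Phi=\text{const}+\sum_{e\in U\cup E}\ell_es_e+\Phi_2(s),
\]
where $\Phi_2$ collects the products of two displacements $\pm s_eu_e$.
The coefficients $\ell_e$ are integers that can be computed in polynomial time and do not depend on the $d_k$.
Since $\ell_e$ is the average of $s_e\Phi$ over all sign vectors, we have $|\ell_e|\le3n^5$.
We now set $d_{a_e}=-\ell_e$ and $d_{b_e}=0$.
As the first coordinate of each $u_e$ is $1$, this gives $\sum_kd_kx_{\sigma(k)}=\text{const}-\sum_e\ell_es_e$, which cancels the linear part of $\Phi$.

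It remains to compute $\Phi_2$.
Only the items of vertices are displaced in the second coordinate.
The sum of these displacements over the slots before $l$ is $s_i$ if $a_i<l\le b_i$ for a vertex $i$, and it is $0$ otherwise.
We multiply this sum by the displacement of the first coordinate in slot $l$.
For a vertex $i$, slot $a_i$ contributes $0$, and slot $b_i$ contributes $-s_i^2=-1$.
For an edge $e=\{i,j\}$ with $i<j$, slot $a_e$ contributes $s_is_e$, and slot $b_e$ contributes $-s_js_e$.
Therefore every proper permutation satisfies
\[
\cost(\sigma)=C_0+\sum_{e=\{i,j\}\in E,\ i<j}s_e(s_i-s_j),
\]
where $C_0$ is the cost for $s=(1,\dots,1)$.
For fixed signs of the vertices, the best sign of an edge contributes $-2$ if $s_i\ne s_j$, and $0$ otherwise.
Minimizing over the signs of the vertices gives $C_0-2\,\mathrm{mc}(G)$.
\end{proof}

\subsection{Hardness of the ranking problem}
We now make $\cost(\sigma)$ the first-order term of $\val(\sigma)$.
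An expansion of this kind is also used in the recent hardness proof for airplane refueling~\cite{airplane}.
The numbers $h_k$ above are not monotone, so we first adjust them.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take the instance of Lemma~\ref{lem:maxcut}.
Let $H=2\max_k|h_k|+1$ and $H'=H+\max_j|q_j|+1$, and define
\[
h'_k=h_k+Hk\quad\text{and}\quad q'_j=q_j-H+H'v_j.
\]
Then $0<h'_1<\dots<h'_n$ and $q'_j>0$.
Let $\cost'$ be the cost for the data $(v,q',h')$. The difference
\[
\cost'(\sigma)-\cost(\sigma)
=H\sum_kkv_{\sigma(k)}-H\sum_l(l-1)v_{\sigma(l)}+H'\sum_{k<l}v_{\sigma(k)}v_{\sigma(l)}
=H\sum_jv_j+H'\sum_{i<j}v_iv_j
\]
does not depend on $\sigma$.
Hence $\mathrm{mc}(G)$ can be read from the integer $C^*=\min_\sigma\cost'(\sigma)$.

Let $W=\sum_jv_j$, $B=W+h'_n+\sum_jq'_j$, and $\eta=1/(2B^3)$.
Consider the cascade ranking instance with $K=n$, values $v_j$, and
\[
c_j=1-\eta q'_j,\qquad\lambda_k=1-\eta h'_k.
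\]
Here $0<c_j<1$ and $1>\lambda_1>\dots>\lambda_n>0$.
All numerators and denominators are bounded by a polynomial in $n$.

Numbers $t_1,\dots,t_r\in[0,1]$ with sum $t$ satisfy $1-t\le\prod_i(1-t_i)\le1-t+t^2/2$.
We apply this to $\lambda_k\prod_{l<k}c_{\sigma(l)}$, for which $t=\eta\bigl(h'_k+\sum_{l<k}q'_{\sigma(l)}\bigr)\le\eta B$.
Multiplying by $v_{\sigma(k)}$ and summing over $k$, we get
\begin{equation}\label{eq:expand}
0\le\val(\sigma)-\bigl(W-\eta\,\cost'(\sigma)\bigr)\le\frac{W\eta^2B^2}{2}\le\frac{\eta}{4}.
\end{equation}
Thus, for any integer $C$, we have $\OPT\ge W-\eta C$ if and only if $C^*\le C$.
This proves strong NP-hardness.

Moreover, \eqref{eq:expand} shows that $\val(\sigma)\le\OPT-3\eta/4$ whenever $\cost'(\sigma)>C^*$.
Since $\OPT\le W\le B$, every ranking with relative error at most $\eta/(2B)=1/(4B^4)$ satisfies $\cost'(\sigma)=C^*$.
As $B$ is polynomially bounded, an FPTAS would solve {\sc MaxCut} in polynomial time.
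\end{proof}

Since all $c_j$ in the reduction are smaller than $1$, we may take $p_j=1-c_j$ as purchase probabilities and $v_j/p_j$ as prices.
Hence Theorem~\ref{thm:hard} also holds for product ranking with a random attention span.

\appendix
\section*{Appendix: Omitted Proof}
\subsection*{Proof of Lemma~\ref{lem:generic}}
Let $Q$ be the product of the denominators of all input numbers.
The value of every ranking is an integer multiple of $1/Q$.
Put $v_{\max}=\max_iv_i$ and $\eta=1/\bigl(4QK^2(1+v_{\max})\bigr)$, and replace each $c_i$ by $c'_i=(1-2\eta)c_i+\eta\in(0,1)$.

For $i=1,\dots,n$ in turn, choose $v'_i$ among the $nK$ numbers $v_i+t\eta/(nK)$, $t\in[nK]$, so that
\[
\frac{v'_i}{1-\rho_kc'_i}\ne\frac{v'_j}{1-\rho_kc'_j}\qquad\text{for all }j<i\text{ and }k\in[K].
\]
Each pair $(j,k)$ excludes at most one number, so a choice exists.
Trying all numbers against all pairs takes $\O(n^3K^2)$ time in total.
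The new instance is generic, and its numbers have polynomial length.

We have $|c'_i-c_i|\le\eta$ and $|v'_i-v_i|\le\eta$.
Hence each of the $K$ terms of $\val(\sigma)$ changes by at most $\eta+v_{\max}K\eta$, and $\val(\sigma)$ changes by at most $1/(4Q)$.
An optimal ranking of the new instance thus has original value at least $\OPT-1/(2Q)$.
Since this value and $\OPT$ are both multiples of $1/Q$, they are equal.\qed

\end{document}
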